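\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sur}{Sur}
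\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\spn}{span}

\title{Cokernel statistics for walk matrices\\ without the moment method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Werde determined limiting laws for the cokernel of the walk matrix $\bW=(b,\bX b,\ldots,\bX^{n-1}b)$ when $\bX$ is a random integer matrix with independent entries. We give short, self-contained proofs of both of his theorems in their original generality.

The law for uniform entries follows from a single induction. The universality theorem, which allows sparse and non-identically distributed entries and several primes at once, follows by replacing the columns of $\bX-x\bI$ one at a time by uniform vectors over a finite ring. The error is bounded by one elementary character sum, and no moment problem has to be solved.
\end{abstract}

\section{Introduction}
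How much of $\bbZ^n$ is generated by the orbit of a vector under a random integer matrix? For $\bX\in\bbZ^{n\times n}$ and $b\in\bbZ^n$, this is measured by the cokernel of the \emph{walk matrix}:
\[
\bW:=(b,\bX b,\ldots,\bX^{n-1}b),\qquad \coker(\bW):=\bbZ^n/\bW(\bbZ^n).
\]
Interest in this group comes from spectral graph theory. Criteria of Wang and Xu \cite{WX} and Wang \cite{Wang} use it to certify that a graph is determined by its generalized spectrum, and one would like to know how often they apply. Precise conjectures on that question may be found in \cite{LVW}.

Van Werde \cite{VW} studied the model in which $\bX$ has independent entries, which corresponds to directed and weighted graphs. He found the law of $\coker(\bW)$ modulo a prime power when the entries are uniform, and he proved a universality theorem for general entries. The proof of the latter depends on two substantial external inputs: the estimates of Nguyen and Wood \cite{NW} for sparse matrices, and the solution by Sawin and Wood \cite{SW} of the moment problem in a category. The purpose of this paper is to give a proof that needs neither. We use only characters of finite Abelian groups and textbook algebra.

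\subsection{Results}
For an Abelian group $G$, write $G_{p^m}:=G/p^mG$. Throughout, $b\in\bbZ^n$ is deterministic, and both $b$ and the law of $\bX$ may depend on $n$. We begin with uniform entries.

\begin{theorem}[{Van Werde \cite[Theorem 1.2]{VW}}]\label{thm:uniform}
Let $p$ be a prime and $m\geq1$. Suppose that the entries of $\bX$ are independent and uniform on $\{0,\ldots,p^m-1\}$ and that $b\not\equiv0\bmod p$. Given integers $0=\lambda_0\leq\lambda_1\leq\cdots\leq\lambda_\ell\leq m$, put $i_0:=\#\{i:\lambda_i=m\}$ and $\delta_j:=\lambda_{\ell-j+1}-\lambda_{\ell-j}$. Then
\[
\lim_{n\to\infty}\bbP\Bigl(\coker(\bW)_{p^m}\cong\bigoplus_{i=1}^{\ell}\bbZ/p^{\lambda_i}\bbZ\Bigr)=\prod_{j=i_0+1}^{\infty}(1-p^{-j})\prod_{j=1}^{\ell}p^{-j\delta_j}.
\]
\end{theorem}

The main theorem concerns a module structure. Let $x$ act on $\bbZ^n$ as $\bX$. By the Cayley--Hamilton theorem $\bW(\bbZ^n)=\bbZ[x]b$, so $\coker(\bW)$ is a $\bbZ[x]$-module. For a monic $Q\in\bbZ[x]$ and a $\bbZ[x]$-module $M$, put
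\[
R_{p^m,Q}:=\bbZ[x]/(p^m,Q),\qquad M_{p^m,Q}:=M/(p^mM+QM).
\]
Let $\sL_p$ be the collection of simple $R_{p^m,Q}$-modules. These are the fields $L=\bbF_p[x]/(P)$, one for each distinct monic irreducible factor $P$ of $Q\bmod p$, and $\#L=p^{\deg P}$.

Given a set of primes $\sP$, we call a random integer $Y$ \emph{$\alpha$-balanced mod $\sP$} if $\bbP(Y\equiv y\bmod p)\leq1-\alpha$ whenever $p\in\sP$ and $y\in\bbZ$.

\begin{theorem}[{Van Werde \cite[Theorem 1.3]{VW}}]\label{thm:main}
Fix a finite set of primes $\sP$, an integer $m\geq1$, and a monic $Q\in\bbZ[x]$ of degree at least one. Suppose that the entries of $\bX$ are independent and $\alpha_n$-balanced mod $\sP$, where $n\alpha_n/\ln(n)\to\infty$, and that $b\not\equiv0\bmod p$ for each $p\in\sP$. Then, for any finite $R_{p^m,Q}$-modules $N_p$,
\[
\lim_{n\to\infty}\bbP\bigl(\forall p\in\sP:\ \coker(\bW)_{p^m,Q}\cong N_p\text{ as $\bbZ[x]$-modules}\bigr)=\prod_{p\in\sP}\mu_{p^m,Q}(N_p),
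\]
where, with $R=R_{p^m,Q}$,
\[
\mu_{p^m,Q}(N):=\frac{1}{\#N\,\#\Aut_R(N)}\prod_{L\in\sL_p}\prod_{j=1}^{\infty}\Bigl(1-\frac{\#\Ext^1_R(N,L)}{\#\Hom_R(N,L)}(\#L)^{-1-j}\Bigr).
\]
Moreover, $\mu_{p^m,Q}$ is a probability measure on isomorphism classes of finite $R$-modules.
\end{theorem}

\subsection{Proof techniques}
Theorem \ref{thm:uniform} is proved by changing basis so that $b=e_1$ and deleting the first row and column of $\bX$. This is a $p$-adic version of the classical reduction to Hessenberg form, familiar for Gaussian matrices from Trotter's work \cite{Trotter}. It produces in one step the geometric increments which are obtained in \cite[Section 2]{VW} from adapted bases and a Markov property.

For Theorem \ref{thm:main}, we work over the finite ring $S=\prod_{p\in\sP}R_{p^m,Q}$. The modules in the theorem are determined by $b$ and the column span of $\bX-x\bI$ in $S^n$. We show that this span is close in total variation to the span of a uniform matrix over $S$. The vector $b$ plays no part in this step. For a uniform matrix, different primes are exactly independent and $\mu_{p^m,Q}$ comes from a direct count.

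The comparison is made one column at a time. The cost of a replacement is a sum over the possible left null vectors $f\in S^n$ of the other columns. We sort these by the subgroup $H$ generated by the frequent coordinates of $f$ and by the number $t$ of coordinates outside $H$. One well-chosen character gives a bound in terms of $H$ and $t$ which can be summed directly. This takes the place of the codes, robust morphisms and chains of subgroups in \cite[Section 3.1]{VW}, and of the multiple sum whose estimate is imported there from the proof of \cite[Theorem 4.12]{NW}.

The closest earlier work is that of Lvov \cite{Lvov}. He used column replacement, in the manner of Lindeberg, to prove universality of spans over finite local rings, and our Lemma \ref{lem:swap} is a version of his first reduction. Shen \cite{ShenSym} independently developed a similar method for matrices with symmetries, inspired by Maples \cite{Maples}. Lvov's theorem requires i.i.d.\ entries with a fixed law which is not concentrated on a translate of a proper subring or ideal. It does not cover our matrices: they may be sparse, and every entry of $\bX-x\bI$ lies in a translate of the image of $\bbZ$ in $S$. What we add is a short replacement estimate that holds in the sparse regime, together with the observation that the diagonal term $-x\bI$ makes up for the missing randomness at every stage of the replacement.

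The other ingredients also have precedents. Sorting vectors by a subgroup that contains most of their coordinates goes back to Wood \cite{Wood17,Wood19}, and Lemma \ref{lem:balanced} is hers. The count for uniform matrices adapts that of Friedman and Washington \cite{FW} over $\bbZ_p$; the resulting formula for general rings is due to Sawin and Wood \cite{SW}. The matrix $\bX-x\bI$ was used in this subject by Lee \cite{Lee} and by Cheong and Yu \cite{CY}, and for Haar-distributed $\bX$ its cokernel is compared with that of a uniform matrix, through moments, in \cite{SVP}. Finally, Jung, Lee and Yu \cite{JLY} and Shen \cite{ShenRoots} reach the sharp sparsity threshold for $\coker(\bX)$ and $\coker(Q(\bX))$, respectively. They use finer Fourier estimates than ours, followed by the moment method.

\subsection{Structure of this paper}
Sections \ref{sec:uniform} and \ref{sec:main} prove Theorems \ref{thm:uniform} and \ref{thm:main}, and can be read independently. Section \ref{sec:future} records what the method leaves open.

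\section{Proof of Theorem \ref{thm:uniform}}\label{sec:uniform}
The group $\coker(\bW)_{p^m}$ depends on $\bX$ only through $\bX\bmod p^m$. We may therefore take $\bX$ to be Haar-distributed over the $p$-adic integers $\bbZ_p$. Let $\gamma_1,\gamma_2,\ldots$ be independent nonnegative random integers with $\bbP(\gamma_j\geq s)=p^{-js}$ for all integers $s\geq0$.

\begin{proposition}\label{prop:smith}
If $\bX\in\bbZ_p^{n\times n}$ is Haar-distributed and $b\in\bbZ_p^n\setminus p\bbZ_p^n$, then the Smith normal form of $\bW$ has the same law as
\[
\diag\bigl(1,\ p^{\gamma_{n-1}},\ p^{\gamma_{n-1}+\gamma_{n-2}},\ \ldots,\ p^{\gamma_{n-1}+\cdots+\gamma_1}\bigr).
\]
\end{proposition}
\begin{proof}
The case $n=1$ is clear, so let $n\geq2$. The law of $\bX$ is invariant under conjugation by $\mathrm{GL}_n(\bbZ_p)$, so we may assume that $b=e_1$. Write
\[
\bX=\begin{pmatrix}*&*\\ v&\bX'\end{pmatrix},\qquad v\in\bbZ_p^{n-1}.
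\]
The column span of $\bW$ is the smallest $\bX$-invariant submodule containing $b$; call it $K(\bX,b)$. A submodule containing $e_1$ has the form $\bbZ_p\oplus K'$, and it is invariant exactly when $v\in K'$ and $\bX'K'\subseteq K'$. Almost surely $v=p^{\gamma}b'$ with $b'\not\equiv0\bmod p$, and $\gamma$ has the law of $\gamma_{n-1}$. Thus
\[
K(\bX,e_1)=\bbZ_p\oplus p^{\gamma}K(\bX',b').
\]
Conditionally on $v$, the matrix $\bX'$ is Haar-distributed. The claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $n>\ell$ and set $\delta_j:=0$ for $j>\ell$. We need the probability that the exponents in Proposition \ref{prop:smith}, truncated at $m$, equal $(0,\ldots,0,\lambda_1,\ldots,\lambda_\ell)$. This happens exactly when $\gamma_j=\delta_j$ for $i_0<j\leq n-1$ and $\gamma_j\geq\delta_j$ for $j\leq i_0$. The probability is therefore
\[
\prod_{j=i_0+1}^{n-1}(1-p^{-j})\prod_{j=1}^{\ell}p^{-j\delta_j}.
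\]
Now let $n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We may assume that $\sP$ is nonempty. Put
\[
a:=\prod_{p\in\sP}p^m,\qquad S:=\bbZ[x]/(a,Q)\cong\prod_{p\in\sP}R_{p^m,Q},\qquad g:=\#S,
\]
and write $\dTV$ for the total variation distance between the laws of two random objects. The main step is the following comparison of two random submodules of $S^n$.

\begin{proposition}\label{prop:span}
There are $C,c>0$, depending only on $S$, with the following property. Let $n\geq2$, let $\bX\in\bbZ^{n\times n}$ have independent entries that are $\alpha$-balanced mod $\sP$, and let $\bU$ be uniform on $S^{n\times n}$. Then
\[
\dTV\bigl((\bX-x\bI)S^n,\ \bU S^n\bigr)\leq Cn^2e^{-c\alpha n}.
\]
\end{proposition}

We prove this in Section \ref{sec:compare}, treat the uniform matrix in Section \ref{sec:count}, and combine the two in Section \ref{sec:combine}.

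\subsection{Comparison with a uniform matrix}\label{sec:compare}

\subsubsection{Characters}
All characters are characters of additive groups. Represent $s\in S$ by a polynomial over $\bbZ/a\bbZ$ of degree less than $\deg Q$. Let $\tau(s)$ be its coefficient of $x^{\deg Q-1}$, and put $\psi(s):=\exp(2\pi\mathrm{i}\,\tau(s)/a)$. If $s\neq0$, then multiplication by a suitable power of $x$ moves the leading coefficient of $s$ into that position. Hence
\begin{equation}\label{eq:psi}
\psi\text{ is nontrivial on every nonzero ideal of }S.
\end{equation}
For $f,z\in S^n$, write $f\cdot z:=\sum_if_iz_i$. By \eqref{eq:psi}, the $g^n$ characters $z\mapsto\psi(f\cdot z)$ are distinct, so they are all the characters of $S^n$. If $V\subseteq S^n$ is a submodule, then $f\cdot V$ is an ideal. Using \eqref{eq:psi} again,
\begin{equation}\label{eq:dual}
\text{the characters of }S^n/V\text{ are the maps }z\mapsto\psi(f\cdot z)\text{ with }f\cdot V=0.
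\end{equation}
Balancedness enters only through the next bound. Put $\beta:=\alpha/a^2\leq1$.

\begin{lemma}[{Wood \cite[Lemma 4.2]{Wood17}}]\label{lem:balanced}
If $Y$ is $\alpha$-balanced mod $\sP$ and $\zeta\neq1$ is an $a$th root of unity, then $|\bbE\,\zeta^Y|\leq e^{-\beta}$.
\end{lemma}
\begin{proof}
Let $Y'$ be an independent copy of $Y$, and let $p\in\sP$ divide the order of $\zeta$. With probability at least $\alpha$ we have $Y\not\equiv Y'\bmod p$. In that case $\zeta^{Y-Y'}\neq1$, so its real part is at most $\cos(2\pi/a)\leq1-8/a^2$. Therefore $|\bbE\,\zeta^Y|^2=\bbE\operatorname{Re}\zeta^{Y-Y'}\leq1-8\beta\leq e^{-2\beta}$.
\end{proof}

\subsubsection{Replacing one column}
Take $\bU$ independent of $\bX$. Let $y_1,\ldots,y_n\in S^n$ be the columns of $\bX-x\bI$, and let $u_1,\ldots,u_n$ be those of $\bU$. The submodules
\[
V_j:=\spn_S(u_1,\ldots,u_j,y_{j+1},\ldots,y_n),\qquad 0\leq j\leq n,
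\]
lead from $V_0=(\bX-x\bI)S^n$ to $V_n=\bU S^n$. Fix $1\leq j\leq n$. The generators shared by $V_{j-1}$ and $V_j$ are $z_r:=u_r$ for $r<j$ and $z_r:=y_r$ for $r>j$.

\begin{lemma}\label{lem:swap}
We have $\dTV(V_{j-1},V_j)\leq\sum_{f\in S^n\setminus\{0\}}T(f)$, where
\[
T(f):=\bigl|\bbE\,\psi(f\cdot y_j)\bigr|\prod_{r\neq j}\bbP(f\cdot z_r=0).
\]
\end{lemma}
\begin{proof}
Condition on $V:=\spn_S(z_r:r\neq j)$, which is independent of $(y_j,u_j)$. We have $V_{j-1}=V+Sy_j$ and $V_j=V+Su_j$, and $V+Sz$ depends only on the class of $z$ in $A:=S^n/V$. The class of $u_j$ is uniform on $A$. By Fourier inversion and \eqref{eq:dual}, the class $\bar y_j$ of $y_j$ satisfies
\[
\sum_{v\in A}\Bigl|\bbP(\bar y_j=v\mid V)-\frac1{\#A}\Bigr|\leq\sum_{f\neq0:\ f\cdot V=0}\bigl|\bbE\,\psi(f\cdot y_j)\bigr|.
\]
Average over $V$, and note that $\bbP(f\cdot V=0)=\prod_{r\neq j}\bbP(f\cdot z_r=0)$ by independence.
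\end{proof}

\subsubsection{Estimate for one vector}
Fix $0<\varepsilon\leq1/16$, depending only on $g$, so small that $(eg/\varepsilon)^{\varepsilon}\leq e^{1/(16g)}$. Put
\[
\eta:=e^{-\varepsilon\beta n/g}.
\]
Given $f\in S^n$, call an element of $S$ \emph{frequent} if it occurs at least $\varepsilon n/g$ times among $f_1,\ldots,f_n$. Let $H$ be the additive subgroup generated by the frequent elements, and let $t:=\#\{i:f_i\notin H\}$. We call $(H,t)$ the \emph{type} of $f$. There are at most $g$ infrequent elements, so $t\leq\varepsilon n$.

\begin{lemma}\label{lem:vector}
Let $f$ have type $(H,t)$, and let $z$ be any of the vectors $y_r$ or $u_r$. Then $|\bbE\,\chi(f\cdot z)|\leq\eta$ for every character $\chi$ of $S$ that is nontrivial on $H$, and
\[
\bbP(f\cdot z=0)\leq\rho(H,t):=\frac1{\#H}\exp\Bigl(g\eta-\frac{\min\{\beta t,1\}}{4g}\Bigr).
\]
\end{lemma}
\begin{proof}
For a character $\chi$ of $S$, let $w(\chi):=\#\{i:\chi(f_i)\neq1\}$. The coordinates of $z$ are independent, so $\bbE\,\chi(f\cdot z)$ is a product of $n$ factors of modulus at most one. Suppose that $\chi(f_i)\neq1$. If $z=u_r$, then the $i$th factor is zero. If $z=y_r$, then it has modulus $|\bbE\,\chi(f_i)^{\bX_{i,r}}|\leq e^{-\beta}$ by Lemma \ref{lem:balanced}, since the term $-x$ only contributes a phase. Thus
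\[
|\bbE\,\chi(f\cdot z)|\leq e^{-\beta w(\chi)}.
\]
A character that is nontrivial on $H$ is nontrivial at some frequent element, so it has $w(\chi)\geq\varepsilon n/g$. This proves the first claim.

There are $g/\#H$ characters that are trivial on $H$. For each $f_i\notin H$, those with $\chi(f_i)=1$ form a proper subgroup, so at least half of them have $\chi(f_i)\neq1$. By averaging, one of them has $w(\chi)\geq t/2$. Bounding the contribution of each of the others by one gives
\[
\bbP(f\cdot z=0)=\frac1g\sum_{\chi}\bbE\,\chi(f\cdot z)\leq\frac1{\#H}-\frac{1-e^{-\beta t/2}}{g}+\eta\leq\frac1{\#H}\Bigl(1-\frac{\min\{\beta t,1\}}{4g}+g\eta\Bigr).
\]
The last step uses $1\leq\#H\leq g$ and $1-e^{-s/2}\geq\min\{s,1\}/4$ for $s\geq0$. Conclude with $1+s\leq e^s$.
\end{proof}

\subsubsection{Summing over all vectors}
\begin{proof}[Proof of Proposition \ref{prop:span}]
Implied constants depend only on $g$. We show that $\dTV(V_0,V_n)=O(n^2\eta)$, which is the claim with $c=\varepsilon/(ga^2)$. This is trivial if $ng\eta>1/2$, so assume that $ng\eta\leq1/2$. By Lemma \ref{lem:swap} and the triangle inequality, it suffices to show that $\sum_{f\neq0}T(f)=O(n\eta)$ for each $j$. Since $S$ has $O(1)$ subgroups, we may restrict the sum to vectors whose type has a given subgroup $H$.

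Each of $e^{-\beta n/(8g)}$, $e^{-n/(16g)}$ and $2^{-n}$ is at most $\eta$. Using also $n-1\geq n/2$ and $ng\eta\leq1/2$, we get
\begin{equation}\label{eq:rho}
(\#H)^n\rho(H,t)^{n-1}\leq eg\exp\Bigl(-\frac{n\min\{\beta t,1\}}{8g}\Bigr)\leq eg\bigl(e^{-n/(8g)}+\eta^t\bigr).
\end{equation}
In particular, $(\#H)^n\rho(H,0)^{n-1}=O(1)$.

\medskip\noindent\emph{Case 1: $t\geq1$.}
At most $\binom ntg^t(\#H)^n$ vectors have type $(H,t)$, and each has $T(f)\leq\rho(H,t)^{n-1}$. By the choice of $\varepsilon$,
\[
\sum_{t\leq\varepsilon n}\binom ntg^t\leq(g/\varepsilon)^{\varepsilon n}\sum_{t=0}^n\binom nt\varepsilon^t\leq(eg/\varepsilon)^{\varepsilon n}\leq e^{n/(16g)}.
\]
So, by \eqref{eq:rho}, the contribution of this case is at most
\[
eg\sum_{1\leq t\leq\varepsilon n}\binom ntg^t\bigl(e^{-n/(8g)}+\eta^t\bigr)\leq eg\Bigl(e^{-n/(16g)}+\sum_{t\geq1}(ng\eta)^t\Bigr)=O(n\eta).
\]

\medskip\noindent\emph{Case 2: $t=0$ and $H$ is an ideal.}
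Here $f\in H^n\setminus\{0\}$, so $H\neq0$, and $\psi$ is nontrivial on $H$ by \eqref{eq:psi}. Lemma \ref{lem:vector} gives $|\bbE\,\psi(f\cdot y_j)|\leq\eta$. The contribution is at most $\eta\,(\#H)^n\rho(H,0)^{n-1}=O(\eta)$.

\medskip\noindent\emph{Case 3: $t=0$ and $H$ is not an ideal.}
Again $f\in H^n$. We gain a factor $1/2$ from every column $r\neq j$.

If $r<j$, then $f\cdot u_r$ is uniform on the ideal generated by $f_1,\ldots,f_n$. That ideal strictly contains $H$, so $\bbP(f\cdot u_r=0)\leq1/(2\#H)\leq\rho(H,0)/2$.

If $r>j$, then $f\cdot y_r=0$ means that $xf_r=\sum_i\bX_{i,r}f_i$. The right-hand side lies in $H$ because the $\bX_{i,r}$ are integers. Hence $T(f)=0$ unless $f_r$ lies in $H':=\{h\in H:xh\in H\}$ for every $r>j$. This is a proper subgroup of $H$, since a subgroup of $S$ that is stable under $x$ is an ideal. So at most $2^{-(n-j)}(\#H)^n$ vectors contribute.

Together, these bound the contribution by $2^{-(n-1)}(\#H)^n\rho(H,0)^{n-1}=O(\eta)$.
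\end{proof}

\begin{remark}
Case 3 is the only place where the term $-x\bI$ is used, and the proposition is false without it. Take $S=\bbF_2[x]/(x^2+x+1)$ and let $\bX$ be uniform modulo $2$. Then $\bbP(\bX S^n=S^n)$ tends to $\prod_{j\geq1}(1-2^{-j})$, whereas $\bbP(\bU S^n=S^n)$ tends to $\prod_{j\geq1}(1-4^{-j})$.
\end{remark}

\subsection{The cokernel of a uniform matrix}\label{sec:count}
Only the case $k=1$ of the next lemma is needed for Theorem \ref{thm:main}, but the proof is the same for every $k$.

\begin{lemma}\label{lem:count}
Fix $k\geq0$ and $R=R_{p^m,Q}$. Let $M_n$ be the quotient of $R^{n-k}$ by the span of $n$ independent uniform vectors. For every finite $R$-module $N$,
\[
\lim_{n\to\infty}\bbP(M_n\cong N)=\frac1{(\#N)^k\,\#\Aut_R(N)}\prod_{L\in\sL_p}\prod_{j=1}^\infty\Bigl(1-\frac{\#\Ext_R^1(N,L)}{\#\Hom_R(N,L)}(\#L)^{-k-j}\Bigr).
\]
These limits sum to one over the isomorphism classes of $N$.
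\end{lemma}
\begin{proof}
The number of submodules $K\subseteq R^{n-k}$ with $R^{n-k}/K\cong N$ is
\[
\frac{\#\Sur_R(R^{n-k},N)}{\#\Aut_R(N)}=(1-o(1))\frac{(\#N)^{n-k}}{\#\Aut_R(N)},
\]
because a map that is not surjective lands in one of finitely many proper submodules of $N$. Fix such a $K$. All $n$ vectors lie in $K$ with probability $(\#N)^{-n}$, and given this they are independent and uniform on $K$. It remains to find the probability that they generate $K$.

By Nakayama's lemma, they do so exactly when they span $K/\mathfrak mK$ for every maximal ideal $\mathfrak m$ of $R$. These events are independent, since $K\to\prod_{\mathfrak m}K/\mathfrak mK$ is onto by the Chinese remainder theorem. Let $L=R/\mathfrak m$, $q=\#L$ and $D=\dim_LK/\mathfrak mK$. The exact sequence
\[
0\to\Hom_R(N,L)\to\Hom_R(R^{n-k},L)\to\Hom_R(K,L)\to\Ext_R^1(N,L)\to0
\]
shows that $q^D=\#\Hom_R(K,L)=q^{n-k}\,\#\Ext_R^1(N,L)/\#\Hom_R(N,L)$. A uniform $D\times n$ matrix over $L$ has linearly independent rows with probability
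\[
\prod_{j=1}^{D}\bigl(1-q^{D-n-j}\bigr)=\prod_{j=1}^{D}\Bigl(1-\frac{\#\Ext_R^1(N,L)}{\#\Hom_R(N,L)}q^{-k-j}\Bigr);
\]
this includes the case $D>n$, where one factor vanishes. The number $D$ does not depend on the choice of $K$ and tends to infinity with $n$. The formula for the limit follows.

To see that no mass escapes, let $I_f$ be the ideal generated by the coordinates of $f\in R^{n-k}$. Counting the characters of $M_n$ by \eqref{eq:dual}, with $\sP=\{p\}$, gives
\[
\bbE[\#M_n]=\sum_{f\in R^{n-k}}(\#I_f)^{-n}\leq\sum_{\text{ideals }I\subseteq R}(\#I)^{-k}.
\]
This bound is independent of $n$, and there are only finitely many isomorphism classes of modules of each size. By Markov's inequality the laws of the $M_n$ are tight, so the limits sum to one.
\end{proof}

\subsection{Combining the results}\label{sec:combine}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The module $\bbZ^n$, with $x$ acting as $\bX$, is isomorphic to $\bbZ[x]^n/(\bX-x\bI)\bbZ[x]^n$ through the inclusion of constant vectors. Hence, for each $p\in\sP$,
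\[
\coker(\bW)_{p^m,Q}\cong S^n\big/\bigl((\bX-x\bI)S^n+Sb+p^mS^n\bigr).
\]
The tuple of these modules is thus a deterministic function of the submodule $(\bX-x\bI)S^n$. By Proposition \ref{prop:span}, replacing that submodule by $\bU S^n$ changes the joint law by at most $Cn^2e^{-c\alpha_nn}$ in total variation. This tends to zero because $n\alpha_n/\ln(n)\to\infty$.

After the replacement, the module at $p$ is $R^n/(\bU_pR^n+Rb)$, where $R=R_{p^m,Q}$ and $\bU_p$ is the image of $\bU$ in $R^{n\times n}$. The matrices $\bU_p$ are independent and uniform by the Chinese remainder theorem. Since $b\not\equiv0\bmod p$, some coordinate of $b$ is a unit of $R$, so $R^n/Rb\cong R^{n-1}$. The columns of $\bU_p$ map to $n$ independent uniform vectors in this quotient. Lemma \ref{lem:count} with $k=1$ now gives every assertion of the theorem.
\end{proof}

\begin{remark}
Replace $b$ by a matrix $\bB\in\bbZ^{n\times k}$ which has rank $k$ modulo every $p\in\sP$. Then some $k\times k$ minor of $\bB$ is a unit of $R$, so $R^n/\bB R^k\cong R^{n-k}$. The same argument therefore proves the more general \cite[Proposition 3.13]{VW}.
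\end{remark}

\section{Future work}\label{sec:future}
The proof only needs $n\alpha_n\geq C'\ln(n)$ for a constant $C'$ depending on $S$, but it does not give the best constant. In view of \cite{ShenRoots}, it is natural to ask whether the distance in Proposition \ref{prop:span} tends to zero as soon as $n\alpha_n-\ln(n)\to\infty$.

Our constants also deteriorate quickly as $\deg Q$ grows. The argument therefore does not remove the quotient by $Q$, which would be a first step towards \cite[Conjecture 1.4]{VW}. Finally, independence of the columns is essential in Lemma \ref{lem:swap}, so walk matrices of undirected graphs would need a different replacement scheme.

\begin{thebibliography}{99}

\bibitem{CY} G.~Cheong and M.~Yu. The distribution of the cokernel of a polynomial evaluated at a random integral matrix. arXiv:2303.09125, 2023.

\bibitem{FW} E.~Friedman and L.C.~Washington. On the distribution of divisor class groups of curves over a finite field. In \emph{Th\'eorie des nombres (Quebec, 1987)}. De Gruyter, 1989.

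\bibitem{JLY} J.~Jung, J.~Lee, and M.~Yu. Sharp threshold for universality of cokernels of classical random matrix models over the $p$-adic integers. arXiv:2603.12879, 2026.

\bibitem{Lee} J.~Lee. Joint distribution of the cokernels of random $p$-adic matrices. \emph{Forum Mathematicum}, 2023.

\bibitem{Lvov} N.~Lvov. Universality results for random matrices over finite local rings. arXiv:2601.10821, 2026.

\bibitem{LVW} N.~Lvov and A.~Van Werde. On the satisfaction frequency of spectral characterization conditions. arXiv:2603.26932, 2026.

\bibitem{Maples} K.~Maples. Cokernels of random matrices satisfy the Cohen--Lenstra heuristics. arXiv:1301.1239, 2013.

\bibitem{NW} H.H.~Nguyen and M.M.~Wood. Random integral matrices: universality of surjectivity and the cokernel. \emph{Inventiones mathematicae}, 2022.

\bibitem{SW} W.~Sawin and M.M.~Wood. The moment problem for random objects in a category. arXiv:2210.06279, 2022.

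\bibitem{ShenSym} J.~Shen. Quantitative universality for cokernels of matrices with symmetries. arXiv:2601.09704, 2026.

\bibitem{ShenRoots} J.~Shen. Universality thresholds for $p$-adic roots. arXiv:2612.14187, 2026.

\bibitem{SVP} J.~Shen and R.~Van Peski. Eigenvalues of $p$-adic random matrices. arXiv:2601.06283, 2026.

\bibitem{Trotter} H.F.~Trotter. Eigenvalue distributions of large Hermitian matrices; Wigner's semi-circle law and a theorem of Kac, Murdock, and Szeg\H{o}. \emph{Advances in Mathematics}, 1984.

\bibitem{VW} A.~Van Werde. Cokernel statistics for walk matrices of directed and weighted random graphs. \emph{Combinatorics, Probability and Computing}. Numbering follows arXiv:2401.12655, 2024.

\bibitem{Wang} W.~Wang. A simple arithmetic criterion for graphs being determined by their generalized spectra. \emph{Journal of Combinatorial Theory, Series B}, 2017.

\bibitem{WX} W.~Wang and C.-X.~Xu. A sufficient condition for a family of graphs being determined by their generalized spectra. \emph{European Journal of Combinatorics}, 2006.

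\bibitem{Wood17} M.M.~Wood. The distribution of sandpile groups of random graphs. \emph{Journal of the American Mathematical Society}, 2017.

\bibitem{Wood19} M.M.~Wood. Random integral matrices and the Cohen--Lenstra heuristics. \emph{American Journal of Mathematics}, 2019.

\end{thebibliography}
\end{document}
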